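\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[The exact range of the Dunkl fractional Leibniz rule]{The exact range of the fractional Leibniz rule for the Dunkl Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=(-\Delta_k)^{1/2}$, where $\Delta_k$ is the Dunkl Laplacian of an arbitrary root system with multiplicity $k\ge0$. We determine all $s>0$ and $1\le p_1,p_2,q_1,q_2\le\infty$ with $1/p=1/p_1+1/p_2=1/q_1+1/q_2$ for which
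$$\|D^s(fg)\|_{p}\ls\|D^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{q_1}\|D^sg\|_{q_2}.$$
The condition ``$s>d_k(1/p-1)$ or $s\in2\N$'' is necessary, and it is sufficient except when $p_1=q_2=1$ and $1<p_2=q_1<\infty$. In that case there are additional forbidden orders. They are given by one interval for each intersection of reflecting hyperplanes, subject to an arithmetic exception at the origin.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

For the Laplacian $\Delta$ on $\R^d$, the \emph{fractional Leibniz rule}, or \emph{Kato--Ponce inequality}, reads
\begin{equation}\label{classical}
\|(-\Delta)^{s/2}(fg)\|_{L^p}\ls\|(-\Delta)^{s/2}f\|_{L^{p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{q_1}}\|(-\Delta)^{s/2}g\|_{L^{q_2}},
\end{equation}
where $s>0$ and $1/p=1/p_1+1/p_2=1/q_1+1/q_2$. It originates in \cite{KP,KPV}. The following extensions are the ones relevant here.
\begin{itemize}
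\item Grafakos--Oh \cite{GO} and Muscalu--Schlag \cite{MS} reached $1/2<p\le1$. There one needs $s>d(1/p-1)$ or $s\in2\N$, where $\N=\{1,2,\dots\}$.
\item Bourgain--Li \cite{BL} proved the case $p=\infty$.
\item Oh--Wu \cite{OW} allowed $L^1$ norms on the right when $(p_1,p_2)=(q_1,q_2)$.
\end{itemize}

Now let $R\subset\R^d$ be a root system and $k\ge0$ a multiplicity function. Let $\Delta_k$ be the Dunkl Laplacian, $\mu$ the Dunkl measure and $d_k=d+\sum_{\lambda\in R}k(\lambda)$ (see Section \ref{prel}). We write $D^s=(-\Delta_k)^{s/2}$ and $\|\cdot\|_r=\|\cdot\|_{L^r(d\mu)}$, so our $s$ is twice that of \cite{BM}. We study the inequality
\begin{equation}\label{L}
\|D^s(fg)\|_{p}\ls\|D^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{q_1}\|D^sg\|_{q_2},\qquad f,g\in\mathcal S(\R^d).
\end{equation}
Bui and Mukherjee \cite{BM} proved it for $1<p,p_1,p_2,q_1,q_2<\infty$ and asked about $p\le1$. Bui, Han and Mukherjee then obtained Leibniz rules in Dunkl Besov and Triebel--Lizorkin spaces. For Lebesgue norms their result gives the following.

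\begin{thm}[{\cite[Theorem 1.1]{BHM}}]\label{old}
Inequality \eqref{L} holds if $1<p_1,q_2<\infty$, $1<p_2,q_1\le\infty$ and $s>\max\{0,d_k(1/p-1)\}$.
\end{thm}

At the exponent $1$, the estimates of \cite{BHM} have a Hardy space norm in place of the smaller $L^1$ norm. They also do not give \eqref{L} when $p_1$ or $q_2$ is infinite. In this paper we decide \eqref{L} for all exponents in $[1,\infty]$. The answer depends on the geometry of $R$, and not only on $d$ and $d_k$.

\begin{defn}
A \emph{flat} is an intersection $V$ of hyperplanes $\lambda^\perp$, $\lambda\in R$. The whole space counts as a flat. Put
$$d_V=d+\sum_{\lambda\in R,\ \lambda\perp V}k(\lambda),\qquad \Sigma=\bigcup_{V\ne\{0\}}\,[\,d_V-\dim V,\ d_V\,].$$
A pair $(s,N)$ is \emph{resonant} if $N-s\in2\N$ and $N<2s$.
\end{defn}

\begin{thm}\label{main}
Let $s>0$ and $1\le p_1,p_2,q_1,q_2\le\infty$, with $1/p=1/p_1+1/p_2=1/q_1+1/q_2$. Then \eqref{L} holds if and only if both of the following conditions are satisfied.
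\begin{enumerate}
\item[(a)] $s>d_k(1/p-1)$ or $s\in2\N$.
\item[(b)] If $p_1=q_2=1$ and $p_2=q_1=q\in(1,\infty)$, then, with $q'=q/(q-1)$, we have $sq'\notin\Sigma$, and $sq'\neq d_k$ unless $(s,d_k)$ is resonant.
\end{enumerate}
\end{thm}

\begin{rem}
For $1\le p\le\infty$ both conditions are void. Thus \eqref{L} holds for every $s>0$, and in particular
$$\|D^s(fg)\|_\infty\ls\|D^sf\|_\infty\|g\|_\infty+\|f\|_\infty\|D^sg\|_\infty,\qquad \|D^s(fg)\|_1\ls\|D^sf\|_1\|g\|_\infty+\|f\|_\infty\|D^sg\|_1 .$$
If $(p_1,p_2)=(q_1,q_2)$, then (a) is the only condition, down to $p=1/2$. We do not consider exponents below $1$ on the right of \eqref{L}.
\end{rem}

\begin{rem}
For $k=0$ the set $\Sigma$ is the single interval $[0,d]$. For $k\ne0$ the forbidden set can have gaps. For the system $A_2$ in $\R^2$ with constant $k>0$,
$$\Sigma\cup\{d_k\}=[0,2]\cup[1+2k,2+2k]\cup\{2+6k\}.$$
So, for a fixed large $q$, the rule can fail, hold and fail again as $s$ increases. The resonant exception also occurs. For $s=3$ and $q=5/2$ the rule holds on the line with $d_k=5$, and fails on $\R^5$ with $k=0$.
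\end{rem}

Our starting point is the frequency localization of products used in \cite{BM}. Following \cite{KPV,BL,OW}, we subtract the main terms and estimate a commutator, and for equal pairs of exponents we balance frequencies as in \cite{BL,OW}. Unequal pairs containing the exponent $1$ need three further arguments.
\begin{itemize}
\item A weak-type estimate on $\Z\times\R^d$, modelled on Cohen--Dahmen--Daubechies--DeVore \cite{CDDD}. We prove it flat by flat, and this is where $\Sigma$ comes from.
\item A decomposition of $D^sf\in L^1$ based on the monotonicity of its $L^1$ norm under the heat flow. One part is handled in the spirit of Wolff's inequality \cite{HW}.
\item An exact cancellation at the origin in the resonant case.
\end{itemize}
The counterexamples are Riesz potentials of measures carried by a flat. They are related to the failure of endpoint Gagliardo--Nirenberg inequalities. See \cite{BrM}, and see \cite{Ch}, where the threshold $d/q'$ appears in the Euclidean setting.

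Section \ref{prel} contains background and Section \ref{ingr} the main estimates. Sufficiency is proved in Section \ref{suff} and necessity in Section \ref{nec}.

\section{Preliminaries of Dunkl theory}\label{prel}

We refer to \cite{R} for the general theory. The roots satisfy $|\lambda|^2=2$, and the reflections $\sigma_\lambda$ generate the finite group $G$. The function $k$ is $G$-invariant, $d\mu=c_k\prod_{\lambda\in R}|\langle x,\lambda\rangle|^{k(\lambda)}dx$, and
\begin{equation}\label{lap}
\Delta_ku(x)=\Delta u(x)+\sum_{\lambda\in R}k(\lambda)\Big(\frac{\langle\nabla u(x),\lambda\rangle}{\langle x,\lambda\rangle}-\frac{u(x)-u(\sigma_\lambda x)}{\langle x,\lambda\rangle^2}\Big).
\end{equation}
The Dunkl transform $\mathcal F_k$ turns $D$ into multiplication by $|\xi|$.

\subsection{Orbit distance and averages}
Let $d_G(x,y)=\min_{\sigma\in G}|x-\sigma y|$. We have
\begin{equation}\label{vol}
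\mu(B(x,r))\sim r^d\prod_{\lambda\in R}(|\langle x,\lambda\rangle|+r)^{k(\lambda)},
\end{equation}
so $\mu(B(x,tr))\ls t^{d_k}\mu(B(x,r))$ for $t\ge1$. Let $\M u(x)$ be the sum over $\sigma\in G$ of the Hardy--Littlewood maximal function of $u$ with respect to $\mu$ at $\sigma x$. It is bounded on $L^r$ for $1<r\le\infty$, and on $L^r(\ell^t)$ for $1<r,t<\infty$ \cite{GLY}.

Let $\mathcal D_j$ be the family of dyadic cubes of side $2^{-j}$, and $E_j$ the corresponding conditional expectation for $\mu$. A function $w\geq 0$ is \emph{$j$-regular} if $w(x)\ls w(y)$ whenever $x,y$ lie in the same cube of $\mathcal D_j$. Fix $M=3d_k+s+1$ and put
$$P_j(x,y)=\frac{(1+2^jd_G(x,y))^{-M}}{\mu(B(x,2^{-j}))},\qquad A_ju(x)=\int P_j(x,y)|u(y)|\,d\mu(y).$$
By doubling, $A_j$ is uniformly bounded on $L^r$ for $1\le r\le\infty$, and
$$E_j|u|\ls A_ju\ls\M u,\qquad \int |v|A_ju\,d\mu\ls\int|u|\M v\,d\mu.$$
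Moreover
\begin{equation}\label{slow}
A_ju(y)\ls(1+2^jd_G(x,y))^{M+d_k}A_ju(x),
\end{equation}
so $A_ju$ is $j$-regular. We also have
\begin{equation}\label{AA}
\int P_l(x,z)P_j(z,y)\,d\mu(z)\ls P_l(x,y),\quad\text{hence}\quad A_lA_ju\ls A_lu\qquad(l\le j).
\end{equation}
Indeed, if $d_G(x,y)\le2^{-l}$ or $d_G(x,z)\ge d_G(x,y)/2$, then $P_l(x,z)\ls P_l(x,y)$. Otherwise $P_j(z,y)\ls(1+2^ld_G(x,z))^{d_k}P_l(x,y)$. In both cases the remaining factor has bounded integral in $z$.

\subsection{Kernels and supports}
The heat semigroup $H_t=e^{t\Delta_k}$ has a smooth, strictly positive, symmetric kernel $h_t$ of integral one. By \cite{ADH},
\begin{equation}\label{heat}
|\partial_t^ih_t(x,y)|\ls t^{-i}\mu(B(x,\sqrt t))^{-1}e^{-c\,d_G(x,y)^2/t}.
\end{equation}
Half of the mass of $h_t(\cdot,y)$ therefore lies within orbit distance $C\sqrt t$ of $y$, which gives
\begin{equation}\label{AH}
A_lu\ls A_lH_t|u|\qquad(0\le t\le4^{-l}).
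\end{equation}

If $\varphi\in C_c^\infty(\R)$ is even, the kernel $K_j$ of $\varphi(2^{-j}D)$ satisfies, for every $L$,
\begin{equation}\label{ker}
|K_j(x,y)|+2^{-j}|\nabla_{x,y}K_j(x,y)|\ls\frac{(1+2^jd_G(x,y))^{-L}}{\mu(B(x,2^{-j}))\,(1+2^j|x-y|)}.
\end{equation}
This is in \cite{B} and is restated in \cite[Section 2.3]{BHM}; see also \cite{DH}.

Let $u,v\in\mathcal S$, with $\mathcal F_ku$ supported in $\{a\le|\xi|\le b\}$ and $\mathcal F_kv$ in $\{|\xi|\le c\}$. Then $\mathcal F_k(uv)$ is supported in $\{a-c\le|\xi|\le b+c\}$. This follows from \cite[Theorem 5.1]{AAS}, as in \cite[Lemma 5.1]{BM}.

\subsection{Fractional powers}
Fix an integer $\kappa>s/2$. Then
\begin{equation}\label{sub}
D^su=c\int_0^\infty(1-H_t)^\kappa u\,\frac{dt}{t^{1+s/2}} .
\end{equation}
Consequently $\|D^su\|_r\ls\|u\|_r+\|\Delta_k^\kappa u\|_r$ for $1\le r\le\infty$, and $\|D^su\|_\infty\ls\|u\|_{C^{2\kappa}}$. By \eqref{heat} we also get $|D^sH_tu|\ls t^{-s/2}\M u$. If $u$ vanishes near the orbit of $x$, then
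\begin{equation}\label{tail}
D^su(x)=\frac1{\Gamma(-s/2)}\int S(x,y)u(y)\,d\mu(y),
\end{equation}
where
$$0<S(x,y):=\int_0^\infty h_t(x,y)\frac{dt}{t^{1+s/2}}\ls\frac{d_G(x,y)^{-s}}{\mu(B(x,d_G(x,y)))}.$$
The constant in \eqref{tail} vanishes exactly when $s\in2\N$. The kernel $S$ is homogeneous of degree $-d_k-s$ and has a positive lower bound on compact sets.

Using a $G$-invariant cutoff, we can thus define $D^su$ on any $G$-invariant open set $\Omega$ on which $u$ is smooth. For compact $B\subset\Omega$,
\begin{equation}\label{loc}
\sup_B|D^su|\ls\|u\|_{C^{2\kappa}(\Omega)}+\int|u(y)|(1+|y|)^{-d_k-s}d\mu(y).
\end{equation}
If $s\in2\N$, the integral is omitted and $u$ need not be locally integrable.

On radial functions $\mathcal F_k$ is the Hankel transform of dimension $d_k$. On radial functions times a linear form, it acts through the Hankel transform of dimension $d_k+2$ \cite{Du}. Hence, for $x\ne0$ and $0<a<d_k$,
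\begin{equation}\label{pow}
D^s|x|^{-a}=\Lambda_{d_k}(a)|x|^{-a-s},\qquad \Lambda_N(a)=2^s\frac{\Gamma(\frac{a+s}2)\Gamma(\frac{N-a}2)}{\Gamma(\frac a2)\Gamma(\frac{N-a-s}2)}.
\end{equation}
For $1\le a<d_k$ we also have $D^s(\langle x,e\rangle|x|^{-a})=\Lambda_{d_k+2}(a)\langle x,e\rangle|x|^{-a-s}$. If $s\in2\N$, then $\Lambda_N$ is a polynomial and \eqref{pow} holds for all $a>0$.

Let $s<N$. Then $\Lambda_N(N-s)=0$. If moreover $s\in2\N$ or $2s>N$, then
\begin{equation}\label{res}
\Lambda_N(2N-2s)=0\iff(s,N)\text{ is resonant.}
\end{equation}

Fix a smooth, radial, radially nonincreasing $\phi$ with $\phi=1$ on $B(0,1)$ and $\phi=0$ outside $B(0,2)$. Put $\chi_j(x)=\phi(2^jx)-\phi(2^{j+1}x)$, so that $\sum_j\chi_j=1$ away from $0$.

\begin{lem}\label{trunc}
Let $0<a<d_k$, $\Lambda_{d_k}(a)=0$ and $r=d_k/(a+s)\le1$. For every finitely supported sequence $(c_j)$,
$$\Big\|D^s\Big(|x|^{-a}\sum_jc_j\chi_j\Big)\Big\|_r\ls\|(c_j-c_{j-1})\|_{\ell^r}.$$
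\end{lem}

\begin{proof}
On $x\ne0$ let $\Phi=D^s(|x|^{-a}\phi)=-D^s(|x|^{-a}(1-\phi))$. The second expression shows that $\Phi$ is bounded. The first shows that $\Phi=O(|x|^{-d_k-s})$ at infinity. Hence $\Phi\in L^r$. By summation by parts, the function to be estimated equals $\sum_j(c_j-c_{j-1})2^{jd_k/r}\Phi(2^jx)$ for $x\neq0$. Apply the $r$-triangle inequality.
\end{proof}

\section{Ingredients for the proof of Theorem \ref{main}}\label{ingr}

Let $f,g\in\mathcal S(\R^d)$ be nonzero, and put $F=D^sf$, $\tilde F=D^sg$ and $\delta=\frac12\min\{s,1\}$. Let $\psi$ be the even profile of $\chi_0$, and set
$$f_j=\psi(2^{-j}D)f,\qquad g_j=\psi(2^{-j}D)g,\qquad a_j=A_jf_j,\qquad b_j=A_jg_j.$$
From \eqref{ker} and \eqref{AA} we get
\begin{equation}\label{aj}
|f_j|+2^{-j}|\nabla f_j|+2^{-js}|D^sf_j|\ls a_j\ls\min\{A_jf,\ 2^{-js}A_jF\},
\end{equation}
and likewise for $g$.

\subsection{A commutator estimate}
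Define $\mathcal R(f,g)=D^s(fg)-gD^sf-fD^sg$ and, for $m\ge0$,
$$B_m(f,g)=\sum_{l\in\Z}2^{(l+m)s}a_{l+m}b_l .$$

\begin{prop}\label{comm}
Assume (a) and let $r=\min\{p,1\}$. If $p<\infty$, then
$$\|\mathcal R(f,g)\|_p^r\ls\sum_{m\ge0}2^{-2\delta mr}\big(\|B_m(f,g)\|_p^r+\|B_m(g,f)\|_p^r\big).$$
For $p=\infty$ the same holds with the norms taken inside the sums over $l$.
\end{prop}

\begin{proof}
We have $\|f_j\|_2+\|f_j\|_\infty\ls\min\{2^{jd_k/2},2^{-jL}\}$ for every $L>0$, with constants depending on $f$. Hence $\mathcal R(f,g)=\sum_{j,l}\mathcal R(f_j,g_l)$ in $L^2$. By symmetry it suffices to consider $l\le j$.

Suppose $l\le j-3$. Then $f_j$ and $f_jg_l$ have spectrum in $2^{j-2}\le|\xi|\le2^{j+2}$. With a kernel as in \eqref{ker},
$$\big(D^s(f_jg_l)-g_lD^sf_j\big)(x)=2^{js}\int K_j(x,y)\big(g_l(y)-g_l(x)\big)f_j(y)\,d\mu(y).$$
By \eqref{slow} and \eqref{aj},
$$|g_l(y)-g_l(x)|\ls2^l|x-y|(1+2^ld_G(x,y))^{M+d_k}b_l(x).$$
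Here one uses the gradient bound if $|x-y|\le2^{-l}$ and the size bound otherwise. The Euclidean factor in \eqref{ker} absorbs $2^j|x-y|$, so the integral is $O(2^{l-j}a_jb_l)$. Since also $|f_jD^sg_l|\ls2^{ls}a_jb_l$, we obtain
$$|\mathcal R(f_j,g_l)|\ls2^{-2\delta(j-l)}2^{js}a_jb_l.$$

Suppose now that $l=j-m$ with $m\in\{0,1,2\}$, and put $w_j=2^{js}a_jb_{j-m}$. The terms $g_lD^sf_j$ and $f_jD^sg_l$ are $O(w_j)$. The product $f_jg_l$ has spectrum in $|\xi|\le2^{j+2}$. If $s\in2\N$, then \eqref{ker} and \eqref{slow} give $|D^s(f_jg_l)|\ls w_j$, and we are done. In general, a dyadic decomposition of $|\xi|^s$ gives
$$|D^s(f_jg_l)|\ls\sum_{i\ge0}2^{-is}A_{j-i}w_j .$$
This suffices for $p=\infty$. For $1\le p<\infty$, duality and the boundedness of $\M$ on $L^{p'}$ give $\|\sum_jA_{j-i}w_j\|_p\ls\|\sum_jw_j\|_p$.

For $p<1$ choose $t<p$ with $d_k(1/t-1)<s$. Let $B$ be a ball of radius $\rho\ge2^{-j}$. The cubes $Q\in\mathcal D_j$ meeting $B$ satisfy $\mu(Q)\gtrsim(2^j\rho)^{-d_k}\mu(B)$. Since $w_j$ is $j$-regular and $\ell^t\subset\ell^1$,
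$$\frac1{\mu(B)}\int_Bw_j\,d\mu\ls(2^j\rho)^{d_k(1/t-1)}\Big(\frac1{\mu(B)}\int_{CB}w_j^t\,d\mu\Big)^{1/t}.$$
Therefore $A_{j-i}w_j\ls2^{id_k(1/t-1)}(\M w_j^t)^{1/t}$. Apply the maximal inequality in $L^{p/t}(\ell^{1/t})$ and sum over $i$.
\end{proof}

\subsection{A decomposition of integrable derivatives}
We need two standard martingale inequalities (see \cite{Bu}). Their proofs are short, so we include them.

\begin{lem}\label{mart}
{\rm(i)} If $0<p\le1$ and $u_l\ge0$, then $\|\sum_lu_l\|_p\ls\|\sum_lE_lu_l\|_p$.

{\rm(ii)} Let $Y_l=E_lY_l\ge0$, and suppose that $E_l\sum_{j\ge l}Y_j\ls Y_l$ on $\{Y_l>0\}$. Then $\|\sum_lY_l\|_q\ls\|\sup_lY_l\|_q$ for $1<q<\infty$.
\end{lem}

\begin{proof}
We may assume that the sums are finite.

(i) Let $T_l=\sum_{i\le l}E_iu_i$ and $T=\sup_l T_l$. Integrating over $\{T>0\}$,
$$\int T^{p-1}\sum_lu_l\le\sum_l\int T_l^{p-1}(T_l-T_{l-1})\le\frac1p\int T^p.$$
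By H\"older's inequality, $\int(\sum u_l)^p\le(\int T^{p-1}\sum u_l)^p(\int T^p)^{1-p}$.

(ii) Let $T=\sum Y_l$, and let $\tau$ be the first index at which the partial sum exceeds $t>0$. Then $Y_\tau>0$, so
$$\int(T-t)_+\le\int_{\{T>t\}}\sum_{j\ge\tau}Y_j\ls\int_{\{T>t\}}\sup_lY_l.$$
Multiply by $t^{q-2}$, integrate in $t$ and use H\"older's inequality.
\end{proof}

\begin{lem}\label{dec}
Let $U_l=A_lH_{4^{-l}}F$. There are functions $X_l,Y_l\ge0$ such that
\begin{gather}
A_l(2^{js}a_j)\ls U_l+2^{\delta(j-l)}X_l\quad(j\ge l),\qquad 2^{ls}a_l\ls U_l\ls X_l+2^{ls}Y_l,\label{dec1}\\
\sum_l\|X_l\|_1\ls\|F\|_1,\qquad\Big\|\sum_lY_l\Big\|_q\ls\|f\|_q\quad(1<q<\infty).\label{dec2}
\end{gather}
\end{lem}

\begin{proof}
Write $F_l=H_{4^{-l}}F$. For $j\ge l$ put
$$C_{l,j}=H_{4^{-l}-4^{-j}}|F_j|-|F_l|\ge0,\qquad X_l=\sum_{j\ge l}2^{-\delta(j-l)}A_lC_{l,j}.$$
We have $\int C_{l,j}\,d\mu=\|F_j\|_1-\|F_l\|_1$. Telescoping gives $\sum_l\|C_{l,l+m}\|_1\le m\|F\|_1$, and the bound for $X_l$ follows.

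Applying \eqref{ker} to $\psi(t)|t|^{-s}e^{t^2}$ gives $2^{js}a_j\ls U_j$. By \eqref{AA} and \eqref{AH},
\begin{equation}\label{UU}
A_lU_j\ls A_lF_j\ls A_l(|F_l|+C_{l,j})\le U_l+2^{\delta(j-l)}X_l .
\end{equation}

Let $Y_l=2^{-ls}E_lU_l$ on the set $\{E_lU_l>E_lX_l\}$, and $Y_l=0$ elsewhere. Since $U_l$ and $X_l$ are $l$-regular, \eqref{dec1} holds. As $\delta<s$, \eqref{UU} gives
$$E_l\sum_{j\ge l}Y_j\ls2^{-ls}(U_l+X_l)\ls Y_l\qquad\text{on }\{Y_l>0\}.$$
Finally $Y_l\ls2^{-ls}A_l(D^sH_{4^{-l}}f)\ls\M\M f$. Apply Lemma \ref{mart}(ii).
\end{proof}

\subsection{Weak-type estimates and the flats}
Given $\gamma\ne0$, let $\omega$ be the measure on $\Z\times\R^d$ that equals $2^{j\gamma}\mu$ on $\{j\}\times\R^d$. We regard sequences of functions as functions on $\Z\times\R^d$, and we set $L^{\infty,\infty}=L^\infty$.

\begin{lem}\label{weak}
{\rm(i)} The estimate $\|(2^{-j\gamma/r}A_ju)_j\|_{L^{r,\infty}(\omega)}\ls\|u\|_r$ holds for $1<r\le\infty$. It also holds for $r=1$ if $\gamma\notin\Sigma\cup\{d_k\}$.

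{\rm(ii)} If $\gamma=d_k\notin\Sigma$, it holds for $r=1$ with $A_ju$ replaced by $A_j(\min\{1,2^j|\cdot|\}u)$.
\end{lem}

\begin{proof}
The case $r=\infty$ is clear. For $1<r<\infty$, use $A_ju\ls\M u$ and note that the sum of $2^{j\gamma}$ over those $j$ with $2^{j\gamma/r}<\M u(x)/t$ is $O((\M u(x)/t)^r)$.

Let $r=1$. For $Q\in\mathcal D_j$ put $w(Q)=2^{j\gamma}\mu(Q)$ and $u_Q=w(Q)^{-1}\int_Q|u|\,d\mu$. In (ii), include the factor $\min\{1,2^j|y|\}$ in this integral. We claim that
\begin{equation}\label{cubes}
\sum_{u_Q>t}w(Q)\ls\|u\|_1/t.
\end{equation}

Call the intersection of all $\lambda^\perp$ that meet $3Q$ the \emph{type} of $Q$. There are finitely many types, and we treat them one at a time. Let $Q\in\mathcal D_j$ have type $V$. Then $Q$ lies within $C2^{-j}$ of $V$. For $\lambda\not\perp V$, the function $|\langle x,\lambda\rangle|$ is $\gtrsim2^{-j}$ on $Q$ and is comparable there to a constant. So $Q$ contains $O(2^{i\dim V})$ cubes $Q'\in\mathcal D_{j+i}$ of type $V$, and by \eqref{vol} each of them satisfies
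$$w(Q')\sim2^{i(\gamma-d_V)}w(Q).$$

Take a finite family of cubes of type $V$ with $u_Q>t$. If $\gamma<d_V-\dim V$, the members contained in a given member $Q$ have total weight $O(w(Q))$. The total weight of the family is then controlled by that of its maximal members. If $\gamma>d_V$, the members containing a given member $Q'$ have total weight $O(w(Q'))$. The total weight is then controlled by that of the minimal members. In either case the controlling cubes are disjoint, so their weights add up to at most $\|u\|_1/t$.

This covers all types except $\{0\}$ in (ii). For that type,
$$\sum_Q u_Qw(Q)\ls\sum_j\int_{|y|\le C2^{-j}}2^j|y||u(y)|\,d\mu(y)\ls\|u\|_1 .$$
So \eqref{cubes} is proved.

The function to be estimated is comparable to $\sum_{Q\in\mathcal D_j}u_QA_j1_Q$. The terms with $u_Q\le t$ contribute at most $Ct$. Since $M>3d_k$, we have $\int(A_j1_Q)^{1/2}d\mu\ls\mu(Q)$. Hence the sum of the other terms exceeds $t$ on a set of $\omega$-measure
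$$\ls t^{-1/2}\sum_{u_Q>t}u_Q^{1/2}w(Q)\ls\|u\|_1/t,$$
by \eqref{cubes}.
\end{proof}

If $p_1\ne q_1$, we always take
\begin{equation}\label{gamma}
\gamma=\frac{s}{1/p_1-1/q_1}=\frac s{1/q_2-1/p_2}.
\end{equation}

\begin{lem}\label{GN}
Let $p\le1$ and $p_1\ne q_1$. For functions $\alpha_j,\tilde\alpha_j\ge0$ set
$$c_j=2^{-j\gamma/q_1}\alpha_j=2^{-j\gamma/p_1}2^{js}\alpha_j,\qquad\tilde c_j=2^{-j\gamma/p_2}\tilde\alpha_j=2^{-j\gamma/q_2}2^{js}\tilde\alpha_j.$$
Then, for $m\ge0$,
$$\Big\|\sum_l2^{(l+m)s}\alpha_{l+m}\tilde\alpha_l\Big\|_p\ls2^{\delta m}\big(\|c\|_{L^{p_1,\infty}(\omega)}\|\tilde c\|_{L^{p_2,\infty}(\omega)}+\|c\|_{L^{q_1,\infty}(\omega)}\|\tilde c\|_{L^{q_2,\infty}(\omega)}\big).$$
\end{lem}

\begin{proof}
Let $\theta=\delta/s$ and $1/r_i=(1-\theta)/p_i+\theta/q_i$. The $l$-th term equals
$$2^{\delta m}\,(2^{(l+m)\gamma/r_1}c_{l+m})\,(2^{l\gamma/r_2}\tilde c_l).$$
By $\ell^p\subset\ell^1$ and H\"older's inequality, the left side is at most $2^{\delta m}\|c\|_{L^{r_1}(\omega)}\|\tilde c\|_{L^{r_2}(\omega)}$. Since $p_i\ne q_i$, we have $\|\cdot\|_{L^{r_i}}\ls\|\cdot\|_{L^{p_i,\infty}}^{1-\theta}\|\cdot\|_{L^{q_i,\infty}}^\theta$. Young's inequality finishes the proof.
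\end{proof}

\section{Proof of the fractional Leibniz rules}\label{suff}

Assume (a) and (b), and let $\mathcal E$ denote the right side of \eqref{L}. By H\"older's inequality and Proposition \ref{comm}, it suffices to prove
\begin{equation}\label{goal}
\|B_m(f,g)\|_p+\|B_m(g,f)\|_p\ls2^{\delta m}\mathcal E,
\end{equation}
with the stated modification for $p=\infty$. Only Case 6 will need an additional step. The problem is symmetric under exchanging $f$ with $g$, $p_1$ with $q_2$, and $p_2$ with $q_1$.

For $A,A',B,B'>0$ and $0<r\le1$ we have
\begin{equation}\label{elem}
\sum_l\big[\min\{A,2^{(l+m)s}A'\}\min\{B,2^{-ls}B'\}\big]^r\ls(1+m)(AB+A'B')^r.
\end{equation}
Indeed, put $T=AB+A'B'$ and define $J$ by $2^{Js}=T/(A'B)$. Then $AB'\le2^{Js}T$, so the bracket is at most $T\min\{1,2^{(l+m-J)s},2^{(J-l)s}\}$.

\medskip\noindent\textbf{Case 1: $p_1=q_1$.} This includes $p=\infty$. By \eqref{aj},
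$$\|2^{(l+m)s}a_{l+m}b_l\|_p\ls\min\{\|F\|_{p_1},2^{(l+m)s}\|f\|_{p_1}\}\min\{\|g\|_{p_2},2^{-ls}\|\tilde F\|_{p_2}\}.$$
Apply \eqref{elem} with $r=\min\{p,1\}$.

\medskip\noindent\textbf{Case 2: $p_1,p_2,q_1,q_2>1$ and $p<\infty$.} Applying \eqref{aj} and \eqref{elem} at each point gives
$$B_m(f,g)\ls(1+m)(\M F\,\M g+\M f\,\M\tilde F).$$
This implies \eqref{goal}.

\medskip
From now on $p_1\ne q_1$ and one of the four exponents equals $1$. In particular $p\le1$. Let $\gamma$ be as in \eqref{gamma}.

\medskip\noindent\textbf{Case 3: $\gamma\notin\Sigma\cup\{d_k\}$.} Apply Lemma \ref{GN} to $a_j$ and $b_j$. By \eqref{aj} and Lemma \ref{weak}(i), the four weak norms are bounded by $\|F\|_{p_1}$, $\|g\|_{p_2}$, $\|f\|_{q_1}$ and $\|\tilde F\|_{q_2}$.

\medskip
Case 3 includes all $\gamma<0$. If $\gamma>0$, then $p_1<q_1$ and $q_2<p_2$. By symmetry we may therefore assume that $p_1=1$.

\medskip\noindent\textbf{Case 4: $p_1=1<q_2$.} Here $p_2>1$ and $1<q_1<\infty$. Since $b_l$ is $l$-regular, Lemma \ref{mart}(i), \eqref{dec1} and \eqref{aj} give
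$$\|B_m(f,g)\|_p\ls\Big\|\sum_lb_l\,A_l(2^{(l+m)s}a_{l+m})\Big\|_p\ls2^{\delta m}\|W\|_p,\qquad W=\M g\sum_lX_l+\M\tilde F\sum_lY_l .$$
By \eqref{dec2}, $\|W\|_p\ls\mathcal E$.

For $B_m(g,f)$, fix a point and define $J$ by $2^{Js}=\M\tilde F/\M g$. Then
$$2^{(l+m)s}b_{l+m}\ls\M\tilde F\min\{1,2^{(l+m-J)s}\}.$$
The terms with $l\le J$ therefore add up to $O((1+m)\M f\,\M\tilde F)$. For $l>J$, \eqref{dec1} gives
$$a_l\M\tilde F\ls(2^{-ls}X_l+Y_l)\M\tilde F\le X_l\M g+Y_l\M\tilde F.$$
These terms add up to $O(W)$, and \eqref{goal} follows.

\medskip\noindent\textbf{Case 5: $p_1=q_2=1$ and $p_2=q_1=\infty$.} By the regularity of $b_l$ and Lemma \ref{dec},
$$\|B_m(f,g)\|_1\ls2^{\delta m}\|F\|_1\|g\|_\infty+\sum_l\|H_{4^{-l}}F\|_2\|g_l\|_2 .$$
By the Cauchy--Schwarz inequality and Plancherel's theorem, the last sum is $O(\|D^{s/2}f\|_2\|D^{s/2}g\|_2)$. Now use $\|D^{s/2}f\|_2^2\le\|F\|_1\|f\|_\infty$ and the same bound for $g$.

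\medskip
What remains is $p_1=q_2=1$ and $p_2=q_1=q\in(1,\infty)$, where $\gamma=sq'$. In view of (b) and Case 3, only the following possibility is left.

\medskip\noindent\textbf{Case 6: $sq'=d_k\notin\Sigma$ and $(s,d_k)$ is resonant.} Write $N=d_k$, so that $N-s=N/q$ and $2N-s=N/p$. Attach to $f$ the sequence
$$\nu_j=\int F(y)\phi(2^jy)\,d\mu(y)=\int f\,D^s[\phi(2^j\cdot)]\,d\mu,$$
and let $\tilde\nu_j$ be the sequence attached to $g$. The two formulas give $\nu_j=O(\min\{2^{-jN},2^{js}\})$, so $\nu\in\ell^1$. Since $|D^s\phi(y)|\ls(1+|y|)^{-N-s}$, we have $|\nu_j|\ls2^{-jN/q}\M f(x)$ for $|x|\sim2^{-j}$. Hence
\begin{equation}\label{nu}
\|(\nu_j-\nu_{j-1})\|_{\ell^1}\le\|F\|_1,\qquad\|\nu\|_{\ell^q}\ls\|f\|_q .
\end{equation}

\emph{Step 1.} We first show that
\begin{equation}\label{step1}
\|D^s(fg)\|_p\ls C_f\|g\|_q+\|f\|_q\|\tilde F\|_1,\qquad C_f=\|F\|_1+\|\nu\|_{\ell^1}.
\end{equation}
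Write $2^{js}f_j(x)=\int K_j(x,y)F(y)\,d\mu(y)$ with $K_j$ as in \eqref{ker}. Then
$$|K_j(x,y)-\phi(2^jy)K_j(x,0)|\ls\min\{1,2^j|y|\}P_j(x,y).$$
Using \eqref{AA} we deduce
\begin{equation}\label{split}
2^{js}a_j\ls|\nu_j|P_j(\cdot,0)+Z_j,\qquad Z_j=A_j(\min\{1,2^j|\cdot|\}F).
\end{equation}
By Lemma \ref{weak}(ii), $\|(2^{-j\gamma}2^{js}a_j)\|_{L^{1,\infty}(\omega)}\ls C_f$.

Put $\varrho_j(x)=(1+2^j|x|)^{-\delta}$. We have $\int\varrho_jA_ju\ls\int\varrho_j|u|$ and $\sum_j\min\{1,2^j|y|\}\varrho_j(y)\ls1$. So \eqref{split} also gives
\begin{equation}\label{near0}
\sum_j\|2^{js}a_j\varrho_j\|_1\ls C_f .
\end{equation}

By \eqref{split} for $g$, we have $b_j\ls b_j^0+b_j^1$, where
$$b_j^0=2^{-js}|\tilde\nu_j|P_j(\cdot,0),\qquad b_j^1=\min\{b_j,2^{-js}\tilde Z_j\}$$
and $\tilde Z_j$ is built from $\tilde F$. Lemmas \ref{weak} and \ref{GN} bound the contributions of $b^1$ to $B_m(f,g)$ and $B_m(g,f)$ by $2^{\delta m}$ times the right side of \eqref{step1}.

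For $b^0$, note that $\|2^{-ls}P_l(\cdot,0)/\varrho_l\|_q\ls1$ and $\varrho_l\le2^{\delta m}\varrho_{l+m}$. H\"older's inequality gives
$$\|2^{(l+m)s}a_{l+m}b^0_l\|_p\ls2^{\delta m}|\tilde\nu_l|\,\|2^{(l+m)s}a_{l+m}\varrho_{l+m}\|_1.$$
Using Lemma \ref{mart}(i) and \eqref{AA} first, we get in the same way
$$\|2^{(l+m)s}b^0_{l+m}a_l\|_p\ls|\tilde\nu_{l+m}|\,\|P_l(\cdot,0)a_l\|_p\ls|\tilde\nu_{l+m}|\,\|2^{ls}a_l\varrho_l\|_1.$$
Take $\ell^p$ norms in $l$, and use H\"older's inequality with \eqref{nu} and \eqref{near0}. Proposition \ref{comm} now yields \eqref{step1}.

\emph{Step 2.} Let $\nu^0$ be a finite truncation of $\nu$ with $\|\nu-\nu^0\|_{\ell^1}\le\|F\|_1$. It satisfies \eqref{nu} up to constants. Let $c_0|x|^{s-N}$ be the Riesz kernel, so that $c_0\int|x|^{s-N}D^s\phi\,d\mu=\phi(0)=1$. Put
$$f^0=c_0|x|^{s-N}\sum_j\nu_j^0\chi_j\in C_c^\infty(\R^d).$$
By Lemma \ref{trunc} and \eqref{nu}, $\|D^sf^0\|_1\ls\|F\|_1$ and $\|f^0\|_q\ls\|f\|_q$.

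The sequence attached to $f^0$ is the convolution $\vartheta*\nu^0$, where $\vartheta_i=c_0\int|x|^{s-N}\chi_{-i}D^s\phi\,d\mu$. The numbers $\vartheta_i$ decay exponentially in $|i|$ and add up to $1$. Hence
$$\|\nu^0-\vartheta*\nu^0\|_{\ell^1}\ls\|(\nu_j^0-\nu_{j-1}^0)\|_{\ell^1},$$
and so $C_{f-f^0}\ls\|F\|_1$. Define $\tilde\nu^0$ and $g^0$ in the same way. By \eqref{step1} and its symmetric version, $D^s((f-f^0)g)$ and $D^s(f^0(g-g^0))$ have $L^p$ quasi-norm $O(\mathcal E)$.

It remains to consider
$$f^0g^0=c_0^2|x|^{2s-2N}\Big(\sum_j\nu^0_j\tilde\nu^0_j\chi_j+\sum_{|i-j|=1}\nu^0_j(\tilde\nu^0_i-\tilde\nu^0_j)\chi_i\chi_j\Big).$$
By resonance and \eqref{res}, Lemma \ref{trunc} applies to the first sum, with $a=2N-2s$ and $r=p$. For the second sum, $\|D^s(|x|^{2s-2N}\chi_{j\pm1}\chi_j)\|_p$ is independent of $j$ by scaling, and it is finite because $(N+s)p>N$. By H\"older's inequality for sequences,
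$$\|D^s(f^0g^0)\|_p\ls\|(\nu^0_j-\nu^0_{j-1})\|_{\ell^1}\|\tilde\nu^0\|_{\ell^q}+\|\nu^0\|_{\ell^q}\|(\tilde\nu^0_j-\tilde\nu^0_{j-1})\|_{\ell^1}\ls\mathcal E .$$
This completes the proof of sufficiency.\qed

\section{Necessity of the conditions}\label{nec}

\subsection{Condition (a) and the origin}
Let $s\notin2\N$ and $f=g=\phi$. The right side of \eqref{L} is finite. By \eqref{tail} and the homogeneity and positivity of $S$, we have $|D^s(\phi^2)(x)|\gtrsim|x|^{-d_k-s}$ for large $x$. So \eqref{L} forces $(d_k+s)p>d_k$, which is (a).

From now on we assume that (a) holds and (b) fails. We must disprove
\begin{equation}\label{Lq}
\|D^s(fg)\|_p\ls\|D^sf\|_1\|g\|_q+\|f\|_q\|D^sg\|_1,\qquad 1/p=1+1/q.
\end{equation}
Since $sq'\le d_k$, condition (a) shows that
\begin{equation}\label{q2}
s\in2\N\quad\text{or}\quad q>2 .
\end{equation}

Suppose first that $sq'=d_k=N$ and $(s,N)$ is not resonant. By \eqref{q2} and \eqref{res}, $\Lambda_N(2N-2s)\ne0$. Take
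$$f=g=|x|^{s-N}\sum_{j=0}^n\chi_j.$$
Then $\|D^sf\|_1\ls1$ by Lemma \ref{trunc}, and $\|f\|_q\ls n^{1/q}$. After rescaling, \eqref{loc} and \eqref{pow} give
$$|D^s(f^2)|\gtrsim|x|^{s-2N}=|x|^{-N/p}\qquad\text{for }C2^{-n}\le|x|\le1/C,$$
with $C$ independent of $n$. So \eqref{Lq} would give $n^{1/p}\ls n^{1/q}$, which is false.

It remains to treat $sq'\in[d_V-\dim V,d_V]$ for a flat $V\ne\{0\}$.

\subsection{Passing to a flat}
Let $R_V=\{\lambda\in R:\lambda\perp V\}$. We mark the objects belonging to $(R_V,k|_{R_V})$ with the index $V$.

\begin{lem}\label{transfer}
If \eqref{Lq} holds for $R$, then it holds for $R_V$ and all $f,g\in C_c^\infty(\R^d)$.
\end{lem}

\begin{proof}
Choose $x_0\in V$ with $\langle x_0,\lambda\rangle\ne0$ for all $\lambda\notin R_V$. For large $T$ define
$$(\Theta_Tu)(x+Tx_0)=\phi(x/(\eta T))\,u(x).$$
Here $\eta$ is so small that $|\langle x+Tx_0,\lambda\rangle|\sim T$ for $|x|\le2\eta T$ and $\lambda\notin R_V$. For a suitable constant multiple $\mu_T$ of $\mu$, the density of $\mu_T$ at $x+Tx_0$ is comparable on this ball to that of $\mu_V$ at $x$, and tends to it as $T\to\infty$. Inequality \eqref{Lq} holds for $\mu_T$ with the same constant.

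The reflections in $R_V$ commute with $\Theta_T$, and the other roots contribute coefficients of size $O(1/T)$ to \eqref{lap}. Hence
$$\|\Delta_k\Theta_Tu-\Theta_T\Delta_Vu\|_{L^1(\mu_T)}\ls1/T,$$
uniformly for $u$ in bounded subsets of $\mathcal S$. By Duhamel's formula, $\|H_t\Theta_Tu-\Theta_TH^V_tu\|_{L^1(\mu_T)}\to0$ for each $t$.

Let $u\in C_c^\infty$. Then $\Delta_k^\kappa\Theta_Tu$ is uniformly bounded and is supported in the orbit of a ball of fixed radius about $Tx_0$. So $(1-H_t)^\kappa\Theta_Tu$ and $\Theta_T(1-H_t^V)^\kappa u$ are $O(\min\{1,t^\kappa\})$ in $L^1(\mu_T)$. By \eqref{sub} and dominated convergence,
$$\|D^s\Theta_Tu-\Theta_TD_V^su\|_{L^1(\mu_T)}\to0.$$
For large $T$ we have $\Theta_Tf\,\Theta_Tg=\Theta_T(fg)$. Apply \eqref{Lq} to $\Theta_Tf$ and $\Theta_Tg$, and use Fatou's lemma on the left.
\end{proof}

We may thus assume that all roots are orthogonal to $V$. Write $x=(x',x'')\in V^\perp\times V$ and
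$$N=d_V,\qquad m=\dim V\ge1,\qquad N'=N-m,\qquad\beta=N-sq'\in[0,m].$$
Now $N$ is the homogeneous dimension, $G$ fixes $V$ pointwise, and $D^s$ commutes with translations along $V$. Fix a unit vector $e\in V$.

For $y\in V$ put $I_y(x)=|x-y|^{s-N}$. For a compactly supported finite measure $\nu$ on $V$ and a small dyadic number $\varepsilon$, put
$$I\nu=\int I_y\,d\nu(y),\qquad I^\varepsilon\nu(x)=\int I_y(x)\Big(\phi\Big(\frac{x-y}{16}\Big)-\phi\Big(\frac{x-y}\varepsilon\Big)\Big)d\nu(y).$$
Then $I^\varepsilon\nu\in C_c^\infty(\R^d)$. By Lemma \ref{trunc} and translation invariance,
\begin{equation}\label{mass}
\|D^sI^\varepsilon\nu\|_1\ls\|\nu\|\qquad\text{uniformly in }\varepsilon,
\end{equation}
where $\|\nu\|$ is the total variation.

\subsection{The case $\beta=m$}
Here $sq'=N'$. Put $a=(N'-s)/2>0$ and $r=|x'|$. With $\mathsf K_a$ the Macdonald function and nonzero constants $c,c'$,
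$$\int_VI_y(x)\,dy=c\,r^{-2a},\qquad\int_VI_y(x)e^{i\langle y,e\rangle}dy=c'e^{i\langle x,e\rangle}r^{-a}\mathsf K_a(r).$$
Let $u$ be the product of these two functions and let $v=r^{-3a}\mathsf K_a(r)$. Then
$$D^su=cc'e^{i\langle x,e\rangle}(1-\Delta')^{s/2}v,$$
where $\Delta'$ is the radial Laplacian of dimension $N'$. We claim that this is not identically zero on $r>0$.

If $2s\le N'$, then $s\in2\N$ by \eqref{q2}. As $r\to0$, the leading term of $(1-\Delta')^{s/2}v$ is a nonzero multiple of $\Lambda_{N'}(4a)r^{-4a-s}$. It does not vanish, by \eqref{res}.

If $2s>N'$, then $v$ is integrable in dimension $N'$. Suppose that $(1-\Delta')^{s/2}v$ is supported at the origin. Being radial, it is then a polynomial in $\Delta'$ applied to the Dirac mass. So the Hankel transform of $v$ is a finite sum $\sum_{i\ge0}c_i(1+|\xi|^2)^{i-s/2}$. Only indices with $2i<s$ occur, by the Riemann--Lebesgue lemma. Thus $v$ is a combination of Bessel kernels:
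$$r^{-3a}\mathsf K_a(r)=\sum_ic_i'\,r^{-a-i}\mathsf K_{a+i}(r).$$
Recall that, for $b>0$, $\mathsf K_b(r)\sim r^{-b}$ as $r\to0$ and $\mathsf K_b(r)\sim r^{-1/2}e^{-r}$ as $r\to\infty$. The first relation shows that the largest index with $c_i'\ne0$ is $a$. The second shows that the smallest is $2a$. This contradiction proves the claim.

Choose $0<r_0<r_1<2r_0$ such that $|D^su|\gtrsim1$ for $r_0\le r\le r_1$. Let $\varepsilon=8^{-n}$ and
$$f=I^\varepsilon(\phi\,dy),\qquad g_j=I^\varepsilon(\phi\,e^{i2^j\langle y,e\rangle}dy)\quad(n<j\le2n),\qquad g=\sum_j\pm g_j,$$
where $dy$ is Lebesgue measure on $V$ and the signs are independent and uniformly distributed. We have $|g_j|\le f\ls(r+\varepsilon)^{-N'/q}$, and the supports lie in a fixed ball. By \eqref{mass} and Khintchine's inequality,
$$\|D^sf\|_1\ls1,\qquad\|f\|_q\ls n^{1/q},\qquad\mathbb E\|D^sg\|_1\ls n^{1/2},\qquad\mathbb E\|g\|_q\ls n^{1/2+1/q}.$$

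For $z\in V$ with $|z|\le1/2$, consider the functions
$$x\mapsto2^{-4aj}e^{-i2^j\langle z,e\rangle}(fg_j)(z+2^{-j}x).$$
They are $O(r^{-4a})$. As $n\to\infty$ they converge to $u$ in $C^\infty_{\rm loc}(\R^d\setminus V)$, uniformly in $j$ and $z$. If $s\notin2\N$, then $4a<N'$ by \eqref{q2}, so dominated convergence applies to the integral in \eqref{loc}. Since $4a+s=N'/p$, we conclude for large $n$ that
$$|D^s(fg_j)|\gtrsim2^{jN'/p}\qquad\text{on }\{r_0\le2^j|x'|\le r_1,\ |x''|\le1/2\}.$$
These sets are disjoint and have measure $\sim2^{-jN'}$. For complex numbers $z_j$ we have $\mathbb E|\sum_j\pm z_j|^p\ge\frac12\max_j|z_j|^p$. Hence $\mathbb E\|D^s(fg)\|_p^p\gtrsim n$. Now \eqref{Lq} would give $n^{1+1/q}\ls n^{1/2+1/q}$, which is false.

\subsection{The case $0\le\beta<m$}
We begin with a local lower bound for a large mass accompanied by a smaller one.

\begin{lem}\label{sat}
There are $\eta,\tau,c>0$ and a closed ball $B\subset\{1/2<|x|<2,\ |x-e|>2\eta\}$ with the following property. Let $\nu=\nu_1+\nu_2+\nu_3$ be a sum of finite, compactly supported, positive measures on $V$, with $I\nu\in L^q_{\rm loc}$. Suppose that:
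\begin{itemize}
\item $\nu_1$ has mass $a$ and is supported in $B(0,\eta)$;
\item $\nu_2$ has mass $b\le\eta a$ and is supported in $B(e,\eta)$;
\item $\nu_3$ is supported outside $B(0,1/\eta)$;
\item $\int|y|^\tau d\nu_1+\int|y|^{s-N}d\nu_3\le\eta b$.
\end{itemize}
Then $|D^s((I\nu)^2)|\ge c\,ab$ on $B$.
\end{lem}

\begin{proof}
By \eqref{q2}, $D^s((I\nu)^2)$ is defined away from the support of $\nu$. In the nonresonant case, $B$ is any closed ball in $\{1/2<|x|<2\}$ that misses $e$.

If $(s,N)$ is resonant, we choose $B$ so that $u=D^s(I_0I_e)$ has no zero on it. To see that this is possible, use $D^s|x|^{s-N}=0$ to write
$$t^{N-1}u(e+tx)=D^s\Big[|x|^{s-N}\,\frac{|e+tx|^{s-N}-1}t\Big].$$
As $t\to0$, the bracket tends to $(s-N)\langle x,e\rangle|x|^{s-N}$, smoothly away from the origin. It is $O(|x|^{s-N+1})$ for $|x|\le1/(2t)$. The remaining region contributes $O(t^{N-1})$ to the integral in \eqref{loc}, and resonance implies $N>4$. Hence
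$$t^{N-1}u(e+te)\to(s-N)\Lambda_{N+2}(N-s)\ne0,$$
and a suitable $B$ exists near $e$.

Let $\Omega\subset\{1/2<|x|<2\}$ be a $G$-invariant neighbourhood of $B$ whose closure misses $e$. The number $\eta$ will be small in terms of $B$ and $\Omega$.

Suppose first that $s\in2\N$ or $2s>N$. Put
$$\|w\|_*=\|w\|_{C^{2\kappa}(\Omega)}+\Big(\int|w|^2(1+|x|)^{-N-s}d\mu\Big)^{1/2},$$
omitting the second term if $s\in2\N$. By \eqref{loc}, $\sup_B|D^s(w_1w_2)|\ls\|w_1\|_*\|w_2\|_*$. Take $\tau=1$ if $s\in2\N$, and $0<\tau<\min\{1,s-N/2\}$ otherwise. Balls of radius $t$ centred on $V$ have measure $\sim t^N$. Direct integration therefore gives $\|I_0\|_*+\|I_e\|_*<\infty$ and
$$\|I_y-I_{y_0}\|_*\ls|y-y_0|^\tau\quad(y\text{ near }y_0\in\{0,e\}),\qquad\|I_y\|_*\ls|y|^{s-N}\quad(|y|\ge4).$$
So $\|I\nu-aI_0-bI_e\|_*\ls\eta^\tau b$, and on $B$
$$D^s((I\nu)^2)=a^2\Lambda_N(2N-2s)|x|^{s-2N}+2ab\,D^s(I_0I_e)+O(\eta^\tau ab).$$
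In the nonresonant case the first term dominates, by \eqref{res}. In the resonant case it vanishes and the second term dominates.

Suppose finally that $s\notin2\N$ and $2s\le N$, and take $\tau=1$. Let $0\le\zeta\le1$ be a $G$-invariant cutoff supported in $\Omega$ and equal to $1$ near $B$. Then $D^s(\zeta(I\nu)^2)=O(a^2)$ on $B$. By \eqref{tail} and the positivity of $S$, on $B$ we have
$$|D^s((1-\zeta)(I\nu)^2)|\gtrsim a^2\int_{\eta<|y|<1/4}|y|^{2s-2N}d\mu(y)\gtrsim a^2\log\frac1{4\eta}.$$
This dominates when $\eta$ is small.
\end{proof}

\emph{The construction.} We define probability measures $\nu^0,\nu^1,\dots$ on $V$. Each is uniform on a finite union of disjoint congruent cubes. Let $\nu^0$ be uniform on one cube contained in $B(0,1)$.

Given $\nu^i$, subdivide its support into $K$ congruent cubes, of side $h$ and with centres $z$. Here $K$ is large, and $h\sim K^{-1/m}$ with constants depending on $\nu^i$. In the cube with centre $z$, move the mass $1/K$ in equal parts onto $L$ \emph{satellites}. These are the cubes of side $\ell=r\vartheta^{L+1}$ centred at $z+r\vartheta^le$, $1\le l\le L$. The resulting measure is $\nu^{i+1}$. The parameters are
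$$L=\lceil2/\eta\rceil,\quad r=K^{-1/\beta}\quad\text{if }\beta>0;\qquad\quad L=\lceil K^{q-1}\rceil,\quad r=K^{-A}\quad\text{if }\beta=0.$$
The number $\vartheta>0$ is small, $A$ is large, and both are independent of $i$. In both cases $r/h$ is bounded by a negative power of $K$, so the satellites stay inside their cube. Also
\begin{equation}\label{bal}
L\sim(Kr^\beta)^{q-1}.
\end{equation}

The centres are $h$-separated in $\R^m$. Consequently
\begin{equation}\label{sep}
Lr^{N-s}\sum_{z'\ne z}|z-z'|^{s-N}\ls_{\nu^i} Lr^{N-s}(h^{s-N}+K)\log K\longrightarrow0\qquad(K\to\infty).
\end{equation}
For $\beta>0$ this uses $\beta<m$ and $N-s>\beta$. For $\beta=0$ it holds once $A$ is large.

\emph{The lower bound.} Fix $n>i$, a centre $z$ of the $i$-th step, and $l\le L/2$. Put $t=r\vartheta^l$, and push $\nu^n$ forward by $y\mapsto(y-z)/t$. Let $\nu_1$ be the part carried by the satellites of $z$ with index greater than $l$. Let $\nu_2$ be the part on the $l$-th satellite, and $\nu_3$ the rest. Later steps keep the mass of each satellite inside it. So
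$$b=\frac1{KL},\qquad a=(L-l)b\sim\frac1K.$$
By summing geometric series and using \eqref{sep},
$$\int|y|^\tau d\nu_1\ls\vartheta^\tau b,\qquad\int|y|^{s-N}d\nu_3\ls(\vartheta^{N-s}+o(1))\,b .$$
Thus Lemma \ref{sat} applies if $\vartheta$ is small and $K$ is large. (Local $q$-integrability is checked below.) Since $N+(s-2N)p=-p\beta/q'$ and $t\le r$, it gives
$$\int_{z+tB}|D^s((I\nu^n)^2)|^p\,d\mu\gtrsim(K^{-2}L^{-1})^p\,r^{-p\beta/q'}.$$
Sum this over the $\sim KL$ pairs $(z,l)$. By \eqref{bal}, the total is
$$\gtrsim\big(L^{1/q}(Kr^\beta)^{-1/q'}\big)^p\gtrsim1,$$
with a constant independent of $i$ and $n$.

The balls $z+tB$ of one step are disjoint, and they have positive distance from the support of $\nu^{i+1}$. The balls of the following step lie in an arbitrarily small neighbourhood of that support, if the next $K$ is large. So all the balls can be made disjoint. Their union $\mathcal U_n\subset B(0,2)$ over the first $n$ steps satisfies
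\begin{equation}\label{gain}
\int_{\mathcal U_n}|D^s((I\nu^n)^2)|^p\,d\mu\gtrsim n .
\end{equation}

\emph{The upper bound.} Let $\sigma$ be the uniform probability measure on the unit cube of $V$. If $V=\R^d$, then $I\sigma$ is bounded. Otherwise $I\sigma\ls1+|x'|^{-t}$ for every $t>\max\{N'-s,0\}$, and $(N'-s)q<N'$ because $\beta<m$. So $I\sigma\in L^q_{\rm loc}$, and the same holds for every $I\nu^i$. At infinity, $(I\sigma)^q\ls|x|^{-N-\beta(q-1)}$.

Split $I\nu^{i+1}(x)$ according to whether $|x-y|>h$ or $|x-y|\le h$. The first part is at most $C\,I\nu^i(x)$, since mass has moved by at most $\sqrt m\,h$. For the same reason, its portion with $|x-y|<\rho$ is at most $C\int_{|x-y|<C\rho}I_y(x)\,d\nu^i(y)$. As $\nu^{i+1}\to\nu^i$ weakly when $K\to\infty$, the first part tends to $I\nu^i(x)$ wherever this is finite. By dominated convergence it tends to $I\nu^i$ in $L^q_{\rm loc}$.

The second part is a sum over $z$ of functions supported in the balls $B(z,2h)$, which have bounded overlap. By Minkowski's inequality and scaling, the $q$-th power of its $L^q$ norm is
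$$\ls K^{1-q}\ell^{-\beta(q-1)}\int_{|x|\le Ch/\ell}(I\sigma)^q\,d\mu\ls
\begin{cases}(Kr^\beta)^{1-q}=1,&\beta>0,\\ K^{1-q}(L+\log K)\ls1,&\beta=0.\end{cases}$$
The constants do not depend on $i$. Choosing $K$ large at every step, we obtain
\begin{equation}\label{cost}
\|I\nu^n\|_{L^q(B(0,33))}\ls n .
\end{equation}

\emph{Conclusion.} Take $f=g=I^\varepsilon\nu^n$. By \eqref{mass} and \eqref{cost}, $\|D^sf\|_1\ls1$ and $\|f\|_q\ls n$. As $\varepsilon\to0$, the function $f$ increases almost everywhere to a function $f_0\in L^q$. For small $\varepsilon$ it coincides with $f_0$ near the orbit of $\mathcal U_n$. By \eqref{loc} and \eqref{q2}, $D^s(f^2)\to D^s(f_0^2)$ uniformly on $\mathcal U_n$.

The difference $(I\nu^n)^2-f_0^2$ vanishes on $B(0,15)$ and is bounded by $1$. So its image under $D^s$ is $O(1)$ on $B(0,2)$. Hence \eqref{gain} gives $\|D^s(f^2)\|_p^p\gtrsim n$ for large $n$ and small $\varepsilon$. Now \eqref{Lq} would give $n^{1/p}\ls n$, which is false because $p<1$. This completes the proof of Theorem \ref{main}.\qed

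\end{document}
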